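\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\hyp}{hyp}
\def\bA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}\def\HH{\mathbb H}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cI{\mathcal I}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cP{\mathcal P}
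\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}
\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\gb{\mathfrak b}\def\gh{\mathfrak h}\def\gm{\mathfrak m}\def\gz{\mathfrak z}
\def\bQ{\mathbf Q}

\title[Local triviality over relative surfaces]{Local triviality for $G$-torsors over relative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a flat projective scheme of relative dimension at most $2$ over a henselian local ring, and let $G$ be a semisimple $X$-group scheme with \'etale fundamental group. We prove that two $G$-torsors which agree on the closed fiber agree in a Zariski neighborhood of every finite subset of $X$. Nothing is assumed about the singularities of $X$, the residue field or the isotropy of $G$. The bound on the dimension is optimal, even in characteristic zero, and the condition on the fundamental group cannot be dropped.
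\end{abstract}

\maketitle

\section{Introduction}

We ask when a torsor over a projective scheme with henselian base is determined, locally for the Zariski topology, by its restriction to the closed fiber. Gille, Parimala and Suresh \cite{GPS} proved this for a large class of relative curves. We find the exact range of dimensions in which it holds.

\begin{theorem}\label{main}
Let $R$ be a henselian local ring with residue field $\kappa$. Let $X$ be a flat projective $R$-scheme of finite presentation with $\dim X_\kappa\le 2$. Let $G$ be a semisimple $X$-group scheme whose fundamental group is \'etale over $X$. Let $E,E'$ be $G$-torsors which are isomorphic over $X_\kappa$. Then every finite subset of $X$ has a Zariski open neighborhood over which $E$ and $E'$ are isomorphic.
\end{theorem}

\begin{theorem}\label{sharp}
In each of the following cases, there are a projective abelian scheme $X$ over $R$ and two $G$-torsors over $X$ which are isomorphic over the closed fiber but not over the function field of $X$.

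\smallskip\noindent
(1) $R$ is the henselization of $\CC[t]$ at the origin, the relative dimension is $3$, and $G=\Spin_n$ for a suitable $n$.

\smallskip\noindent
(2) $p$ is any prime, $R$ is a suitable complete DVR of mixed characteristic $(0,p)$, the relative dimension is $2$, and $G=\mathrm{PGL}_p$.
\end{theorem}

In \cite[Th.~1.1]{GPS}, the ring $R$ is noetherian, $X$ is a relative curve, and either $X_\kappa$ is generically smooth or $R$ is a DVR and $X$ is regular. Proper relative curves over henselian local rings are projective, so Theorem \ref{main} contains that result. For curves, local triviality after an \'etale extension of the base goes back to Drinfeld and Simpson \cite{DS}. Bruneaux and Scavia \cite{BS} recently weakened the hypotheses of \cite{GPS} on the group when $X$ is a smooth curve. In particular they allow any fundamental group if $\kappa$ is large; by Theorem \ref{sharp}.(2), where $\kappa$ is algebraically closed, this does not carry over to surfaces. On smooth curves it suffices that $E$ and $E'$ be \emph{locally} isomorphic on the closed fiber (\cite[Th.~7.2]{GPS}, \cite{BS}). We do not treat that variant for surfaces.

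We fiber $X$ in curves over $\PP^1_R$ and consider a space $Y$ of trivializations with poles on the fibers. The closed fiber gives a section of $Y$ modulo the maximal ideal, and we lift it by using rational curves in $Y$. This plan is modeled on the work of de Jong, He and Starr on rational simple connectedness \cite{dJHS}. The lifting step is a formal version of comb smoothing \cite{GHS,Ko,BS}, carried out by successive approximation as in \cite{HHK}. The use of long roots, and of divisors on which $G$ splits, comes from \cite{GPS} and \cite{FP}. The main new point is that $Y$ is swept out by intersections of quadrics of large rank, whose lines supply the rational curves.

Section \ref{s_lift} contains the lifting criterion and Section \ref{s_group} the group theory. Sections \ref{s_mod} and \ref{s_curves} study $Y$ and its rational curves. Theorem \ref{main} is proved in Section \ref{s_proof} and extended to some reductive groups in Section \ref{s_red}. Theorem \ref{sharp} is proved in Section \ref{s_counter}.

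\medskip

\noindent{\bf Conventions and Notations.}
(a) Let $\mathcal C\to T$ be flat and projective with $T$ noetherian, and let $\cV\to\mathcal C$ be smooth and quasi-projective. The sections of $\cV$ form a $T$-scheme locally of finite type. At a section $\sigma$ over a geometric fiber $C$, its relative tangent space is $H^0(C,\sigma^*T_{\cV/\mathcal C})$, and it is smooth over $T$ there if $H^1(C,\sigma^*T_{\cV/\mathcal C})=0$.

\smallskip

(b) Let $C$ be a projective scheme of dimension $\le1$ over a field. An open subset is \emph{big} if its complement is a finite set of closed points. We use the following facts on coherent sheaves without further mention. A map whose cokernel has finite length is onto on $H^1$. Given $\cF$, we have $H^1(\cF(\Delta))=0$ whenever $\Delta$ is a sum of sufficiently many ample Cartier divisors. A map $\cF\to\cF'$ defined on a big open set extends to $\cI\cF\to\cF'$, where $\cI$ is a high power of the ideal of the complement. All Cartier divisors are effective.

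\section{Lifting sections over the projective line}\label{s_lift}

\begin{definition}
Let $Y\to T$ be a smooth morphism and $y$ a geometric point of $Y$. Consider $T$-morphisms $\phi:W\to Y$, where $W$ is an open neighborhood of the zero section in $\bA^1_M$ for some $T$-scheme $M$, and where $\phi(\cdot,0):M\to Y$ is smooth. The vectors $\partial_\tau\phi(m,0)$, for geometric points $m$ above $y$, are the \emph{free directions} at $y$. We call $y$ \emph{flexible} if they span the relative tangent space.
\end{definition}

In this section $(R,\gm)$ is a complete noetherian local ring and $S=\PP^1_R$. A subscript $n$ denotes reduction modulo $\gm^{n+1}$, and $J_n=\gm^n/\gm^{n+1}$. Let $A$ be the local ring of $S$ at the generic point of $S_0$, so that $A_0=\kappa(t)$. For a closed point $s\in S$ put $O_s=\widehat\cO_{S,s}$, and let $K_s$ be the localization of $O_s$ at $\gm O_s$. If $b\in O_s\setminus\gm O_s$, then $O_s/b$ is finite flat over $R$, and its spectrum is a relative Cartier divisor of $S$.

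Let $Y$ be a smooth affine $A$-scheme, let $y_0\in Y(A_0)$, and let $N$ be the relative tangent space at $y_0$. A \emph{local condition} at $s$ consists of an $O_{s,0}$-lattice $\Lambda_s\subset N\otimes K_{s,0}$, a tower of surjections $\cdots\to Y_{s,1}\to Y_{s,0}=\{y_0\}$, and compatible maps $Y_{s,n}\to Y(K_{s,n})$ such that:

\smallskip

(i) the image in $Y(K_{s,n})$ of each fiber of $Y_{s,n}\to Y_{s,n-1}$ is stable under translation by $\Lambda_s\otimes_\kappa J_n$;

(ii) the image of $\varprojlim Y_{s,n}$ in $\varprojlim Y(K_{s,n})$ lies in $Y(K_s)$.

\smallskip

\noindent The points of this last image are said to \emph{satisfy} the condition.

\begin{examples}\label{ex_local}
(a) Let $M$ be a smooth $O_s$-scheme and $m_0\in M(O_{s,0})$. Let $\psi$ be a $K_s$-morphism to $Y_{K_s}$, defined and smooth near the point of $M_{K_s}$ given by $m_0$, and sending this point to $y_0$. The lifts of $m_0$ to $M(O_{s,n})$ form a local condition with lattice $d\psi(m_0^*T_{M/O_s})$.

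(b) If $y_0$ lifts to $y_s\in Y(K_s)$, then there is a local condition at $s$. Indeed, in suitable coordinates centered at $y_s$, a neighborhood of $y_s$ is given by equations $x'_j+r_j(x,x')=0$, where the $r_j$ vanish to order $2$. Let $b\in O_s\setminus \gm O_s$ clear their denominators. The equations $x'_j+b^{-1}r_j(bx,bx')=0$ define an $O_s$-scheme which is smooth along the origin, and (a) applies.
\end{examples}

The next lemma is the \'etale case of Poonen's theorem \cite[Th.~1]{Po}; compare \cite[Prop.~6.1]{GPS}.

\begin{lemma}\label{poonen}
Let $V'\to V$ be an \'etale morphism of schemes of finite type over a field, with $\dim V'\ge1$. Then infinitely many closed points of $V'$ have the same residue field as their image. In particular, a nonempty smooth $S_0$-scheme has a $\kappa(s)$-point above infinitely many closed points $s$. \qed
\end{lemma}

\begin{proposition}\label{lift}
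Assume that $y_0$ is flexible and lifts to $Y(K_s)$ for every closed point $s$. Fix local conditions at finitely many closed points. Then $y_0$ lifts to a point of $Y(A)$ which satisfies them.
\end{proposition}

\begin{proof}
Spread $Y$ and $y_0$ out over an open subset of $S$. By Example \ref{ex_local}.(a), this model gives a local condition at almost every $s$, which we call standard. At the remaining points use the given conditions or Example \ref{ex_local}.(b). The lattices $\Lambda_s$ define a vector bundle $\cE$ on $S_0$ with generic fiber $N$.

We first arrange that $H^1(S_0,\cE)=0$. Otherwise there is a nonzero $\omega\in H^0(\cE^\vee\otimes\Omega^1_{S_0})$. Choose $(M,\phi)$ giving a free direction not killed by $\omega$, and spread it out. The points $m\in M_0$ above the section $y_0$ with $\omega(\partial_\tau\phi(m,0))\ne0$ form a nonempty smooth $S_0$-scheme. By Lemma \ref{poonen} and Hensel's lemma, it has an $O_{s,0}$-point $m_0$ for some $s$ where the condition is standard. Let $\varpi\in O_s$ lift a uniformizer of $O_{s,0}$. Replace the condition at $s$ by the one attached to
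\[
\psi(m,\epsilon)=\phi(m,\epsilon/\varpi)
\]
on $M\times\bA^1$, with base point $(m_0,0)$. The new lattice is generated by $\Lambda_s$ and $\varpi^{-1}\partial_\tau\phi(m_0,0)$. The form $\omega$ is not integral on it, so $h^1(\cE)$ has dropped. We repeat this until $h^1(\cE)=0$.

Now suppose given $y_{n-1}\in Y(A_{n-1})$ and elements $z_{s,n-1}\in Y_{s,n-1}$ with the same image in $Y(K_{s,n-1})$. Lift them to $y_n$ and $z_{s,n}$, taking $z_{s,n}=y_n$ for almost all $s$. The differences form an element of $N\otimes\mathbf A\otimes_\kappa J_n$, where $\mathbf A$ is the ad\`ele ring of $S_0$. Since $H^1(\cE)=0$, we have $N\otimes\mathbf A=N+\prod\Lambda_s$. By (i) the lifts can be corrected so that they agree. In the limit we get a point $y$ of $Y$ over the completion of $A$.

Let $x$ be a coordinate of $y$. By (ii), it lies in $K_s$ for all $s$, and it lies in $O_s$ for almost all $s$. Its denominators define a relative Cartier divisor $Z\subset S$, and
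\[
x\in\varprojlim H^0(S_n,\cO(Z))=H^0(S,\cO(Z))\subset A .
\]
Thus $y\in Y(A)$.
\end{proof}

\section{A partial compactification}\label{s_group}

\subsection{The auxiliary group}\label{ss_H}
Let $G$ be a split, simply connected, almost simple group over $\ZZ$ with highest root $\theta$. We define a reductive group $H$, a character $\nu$ and a dominant cocharacter $\mu$ with $\nu\circ\mu=\mathrm{id}$.

\smallskip

(a) If $G$ is not of type $C_n$ for any $n\ge1$, then $H=G\times\GG_m$, $\nu$ is the second projection, and $\mu=(\theta^\vee,\mathrm{id})$.

(b) If $G=\mathrm{Sp}_{2n}$, then $H$ is the group of pairs of symplectic similitudes with a common multiplier $\nu$. Both components of $\mu(\tau)$ are $\mathrm{diag}(\tau I_n,I_n)$.

\smallskip

\noindent In both cases $\ker\nu$ is semisimple and simply connected. The group $\Aut(G)$ acts on $H$, preserving $\nu$ and the conjugacy class of $\mu$. The letter $\lambda$ always denotes a conjugate of $\mu$. It defines a grading $\gh=\Lie(H)=\gh_{-2}\oplus\dots\oplus\gh_2$. For $\lambda=\mu$, the space $\gh_2$ is the root space of $\theta$ in case (a) and is zero in case (b). The simple roots of nonzero weight have weight $1$ and are \emph{long}; this is the reason for treating type $C_n$ separately.

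Let $Q_\lambda=L_\lambda U^+_\lambda$ and $P_\lambda=L_\lambda U^-_\lambda$ be the parabolic subgroups of weights $\ge0$ and $\le0$. They have the same type, but we write $\cQ$ and $\cP$ for the two flag schemes in order to distinguish their roles. Put $v_\lambda=d\lambda(1)$ and
\[
\gb^+_Q=\langle v_\lambda\rangle\oplus\Lie U_\lambda^+\quad(Q=Q_\lambda),\qquad
\gb^-_P=\langle v_\lambda\rangle\oplus\Lie U_\lambda^-\quad(P=P_\lambda).
\]
These depend only on $Q$ and on $P$. An opposite pair $(P,Q)$ comes from a unique $\lambda$, and we write $v_{P,Q}=v_\lambda$.

\subsection{Generators and relations for the Lie algebra}
Here we work over an algebraically closed field $k$.

\begin{lemma}\label{lie}
Let $Q=Q_\mu$.

\noindent (1) We have $[\gh_1,\gh_1]=\gh_2$, and $\Ad(U_\mu^+)v_\mu$ spans $\gb_Q^+$.

\noindent (2) The $H$-module $\gh$ is generated by $\gb^+_Q$. Every $Q$-equivariant linear map $\psi$ from $\gb^+_Q$ to a rational $H$-module $M$ extends to an $H$-equivariant map $\gh\to M$.

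\noindent The symmetric statements hold for $P_\mu$.
\end{lemma}

\begin{proof}
(1) In case (a), let $\alpha$ be a simple root of weight $1$. Since it is long, $[e_\alpha,e_{\theta-\alpha}]=\pm e_\theta$. The span of the orbit is $Q$-stable, so it contains $[\gh_1,v_\mu]=\gh_1$ and then $\gh_2$.

(2) The Lie algebra of an almost simple factor of $\ker\nu$ is generated as a module by its highest root vector (compare \cite[Lemma 3.3]{GPS}). Indeed, the submodule contains the long root vectors. It contains the short ones, since $[e_\delta,e_\gamma]=\pm e_{\gamma+\delta}$ when $\gamma$ is long and $\gamma+\delta$ is a root. It then contains the coroots, which span the Lie algebra of the maximal torus. This gives the first claim. Comparing dimensions, each of these Lie algebras is a Weyl module. By the universal property \cite[II.2.13]{Ja}, there is an $H$-map $\varphi:\Lie(\ker\nu)\to M$ which agrees with $\psi$ on the highest root vectors.

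Next we check that the long root vectors generate the $L_\mu$-module $\gh_1$. Let $\alpha$ be a short root of weight $1$, of minimal height in its orbit under the Weyl group of $L_\mu$. It is not simple, so $\gamma=\alpha-\delta$ is a root for some simple root $\delta$ of $L_\mu$. Minimality gives $(\alpha,\delta)\le0$. Hence $\gamma$ is long and $[e_\delta,e_\gamma]=\pm e_\alpha$.

The map $\psi-\varphi$ on $\gh_1\oplus\gh_2$ kills $\gh_2$, so its image is fixed by $U_\mu^+$. Let $\gamma$ be a long root of weight $1$ which is dominant for $L_\mu$. Then $(\psi-\varphi)(e_\gamma)$ is a highest weight vector of $M$ or is zero. It vanishes if $\gamma$ is not dominant for $H$. Otherwise $\gamma$ is a highest root, and it vanishes by construction. So $\psi=\varphi$ on $\gh_1\oplus\gh_2$. The two maps therefore glue to a $Q$-equivariant map on $\gh=\Lie(\ker\nu)\oplus kv_\mu$. It is $H$-equivariant because $H/Q$ is complete.
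\end{proof}

A finite family $(P_i)$ in $\cP(k)$ is \emph{spanning} if, for every $Q\in\cQ(k)$, the vectors $v_{P_i,Q}$ with $P_i$ opposite to $Q$ span $\gb^+_Q$.

\begin{lemma}\label{relations}
Let $(P_i)$ be a spanning family. Then the sum map $\bigoplus\gb^-_{P_i}\to\gh$ is onto. Its kernel is spanned by the tuples $(c_iv_{P_i,Q})_i$ with $\sum c_iv_{P_i,Q}=0$, where $Q$ runs through any Zariski dense set of parabolic subgroups opposite to all the $P_i$.
\end{lemma}

\begin{proof}
The image contains every $\gb^+_Q$, so it is $\gh$. Let $(\ell_i)$ be a linear form which kills the given tuples. By density, for every $Q$ opposite to all the $P_i$ there is a linear form $\ell_Q$ on $\gb^+_Q$ with $\ell_Q(v_{P_i,Q})=\ell_i(v_{P_i,Q})$. Near any point of $\cQ$, some of the $v_{P_i,Q}$ form a basis of $\gb^+_Q$. So $Q\mapsto\ell_Q$ extends to a global section of the dual of the bundle $\gb^+$. Such a section is a $Q_\mu$-map $\gb^+_{Q_\mu}\to k[H]$. By Lemma \ref{lie}.(2), it comes from a linear form $\ell$ on $\gh$. By Lemma \ref{lie}.(1), each $\ell_i$ is the restriction of $\ell$. Thus $(\ell_i)$ kills the kernel.
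\end{proof}

\subsection{Adding a boundary divisor}
The next scheme is an open part of a reductive monoid, in the spirit of \cite{Vi}. We give a construction over $\ZZ$.

\begin{lemma}\label{Hbar}
There is a smooth quasi-affine $\ZZ$-scheme $\overline H\supset H$ to which $\nu:H\to\bA^1$ and the actions of $H\times H$ and $\Aut(G)$ extend, with the following properties. We have $H=\nu^{-1}(\GG_m)$. The map $(u^+,l,\tau,u^-)\mapsto u^+l\mu(\tau)u^-$ extends to an open immersion of
\[
\Omega_\mu=U^+_\mu\times(L_\mu\cap\ker\nu)\times\bA^1\times U_\mu^-
\]
into $\overline H$, and $\overline H=H\,\Omega_\mu\,H$.
\end{lemma}

\begin{proof}
Let $\cR$ be the ring of $f\in\ZZ[H]$ such that $f(h_1\mu(\tau)h_2)\in\ZZ[H\times H][\tau]$. The groups $H\times H$ and $\Aut(G)$ act on $\Spec\cR$, and $\cR[1/\nu]=\ZZ[H]$. We claim that $\cR=\ZZ[H]\cap\ZZ[\Omega_\mu]$. One inclusion is clear. For the other it suffices to see that $h_1\mu(\tau)h_2$ has a limit in $\Omega_\mu$ at $\tau=0$ for generic $h_1,h_2$. As $Q_\mu\times P_\mu$ acts on $\Omega_\mu$, we may take $h_1\in U_\mu^-$ and $h_2\in U^+_\mu$. Then $\mu(\tau)^{-1}h_1\mu(\tau)h_2$ tends to $h_2$, so it equals $u^+(\tau)l(\tau)u^-(\tau)$ with factors regular at $0$. Since $\mu(\tau)u^+(\tau)\mu(\tau)^{-1}$ is regular, the claim follows.

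The big cell $U^+_\mu L_\mu U^-_\mu$ is the nonvanishing locus of an extremal matrix coefficient $f_0$, which restricts to a character of $L_\mu$. After multiplication by a power of $\nu$ we have $f_0\circ\mu=1$. Then $f_0\in\cR$ and $\cR[1/f_0]=\ZZ[\Omega_\mu]$. We let $\overline H$ be the image of the smooth map $H\times\Omega_\mu\times H\to\Spec\cR$.
\end{proof}

By twisting, any form of $G$ over a scheme gives forms of $H$, $\overline H$, $\cP$ and $\cQ$. From now on these letters denote the twisted objects.

\section{Modifications of torsors}\label{s_mod}

\subsection{Definitions}
For $H$-torsors $E,F$ over a noetherian scheme, let $\cV(E,F)\supset\Isom(E,F)$ be the twist of $\overline H$ by $F$ on the left and $E$ on the right. The symbols $\gh$, $\lambda$, $\cP$, $\cQ$ refer to the group $\Aut(E)$. A \emph{modification} $\sigma:E\dashrightarrow F$ is a section of $\cV(E,F)$ such that $\nu(\sigma)=0$ defines a Cartier divisor $D$. It is an isomorphism outside $D$. By Lemma \ref{Hbar} we can write, \'etale locally,
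\[
\sigma=h\,\lambda(\pi),
\]
where $h$ is an isomorphism and $\pi$ is an equation of $D$. Let $\cT=\cT_\sigma$ be the pullback by $\sigma$ of the relative tangent bundle of $\cV(E,F)$. The right action embeds it in $\gh(2D)$. Put $\cT'=\cT\cap\gh(D)$. In the chart $\Omega_\lambda$ we find
\begin{equation}\label{eq_T}
\cT'=\gh+\pi^{-1}\gb^+_{Q_\lambda},\qquad \cT=\cT'+\pi^{-2}\gh_2 .
\end{equation}
Both sheaves are vector bundles.

Suppose that $\lambda'=g\lambda g^{-1}$ and that $Q_{\lambda'}=Q_\lambda$ on $2D$. Near $D$ we have $g\in u^-Q_\lambda$ with $u^-\in U^-_\lambda$ and $u^-\equiv1 \bmod \pi^2$. Hence $\lambda(\pi)g\lambda(\pi)^{-1}$ is regular, and so is $\lambda'(\pi)\lambda(\pi)^{-1}$. By descent, \emph{a Cartier divisor $D$ and a point $Q\in\cQ(2D)$ determine a modification of $E$}. Modifications with disjoint divisors can be composed. Conversely, a decomposition of $D$ into two disjoint parts factors $\sigma$ accordingly.

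\subsection{Leaves}\label{ss_leaves}
A section $P$ of $\cP$ is \emph{transversal} to $\sigma$ if, locally, $\sigma=h\lambda(\pi)$ with $P=P_\lambda$. This means that $\sigma$ lies in the open subscheme given locally by $H\Omega_\lambda$, where $P_\lambda=P$. By the previous paragraph, it holds as soon as $P$ is opposite along $D$ to the subgroup $Q_\lambda$ of some local presentation of $\sigma$.

Assume that $P$ is transversal. The group $B=\lambda(\GG_m)U^-_\lambda$ depends only on $P$. So does the scheme $\lambda(\bA^1)U_\lambda^-$, which is stable under $B$ on both sides. Two choices of $h$ differ by a section of $B$, since this is true outside $D$. The subschemes $h\lambda(\bA^1)U^-_\lambda$ therefore glue to a smooth subscheme $\cB\subset\cV(E,F)$, the \emph{leaf} of $P$ through $\sigma$. Its tangent bundle along $\sigma$ is
\[
\cT_P=\gb^-_P+\cO\,\pi^{-1}v_\lambda\subset\cT'.
\]

Let $\gz=\gh_{-2}$, seen as a central vector subgroup of $U_\lambda^-$. Over an affine open set, a $\GG_m$-equivariant section of $U^-_\lambda\to\gh_{-1}$ identifies $U^-_\lambda$ with $\gh_{-1}\times\gz$. The group law becomes $(a,c)(a',c')=(a+a',c+c'+\langle a,a'\rangle)$, with $\langle\ ,\ \rangle$ bilinear. For $u=(a_0,c_0)$ we have
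\begin{equation}\label{eq_chart}
u\,\lambda(f)\,(a,c)=\lambda(f)\,\bigl(a+fa_0,\ c+f^2c_0+f\langle a_0,a\rangle\bigr).
\end{equation}
It follows that all changes of the coordinates $(f,a,c)$ on $\cB$ are affine in $(f,a)$, and alter $c$, up to a unit, by a polynomial of degree $\le2$ in $(f,a)$. So $\cW=\cB/\gz$, with origin $\sigma$, is the vector bundle $\cT_P/\gz$, and $\cB\to\cW$ is a $\gz$-torsor given by a cocycle of degree $\le2$.

Suppose now that we are on a flat projective family $p:\mathcal C\to T$ with fibers of dimension $\le1$, that $\sigma$ is a modification on each fiber, and that $H^1(C,\cT_P)=0$ on some geometric fiber $C$. Put $d=h^1(C,\gz)$. Near the given point of $T$, the sheaf $p_*\cW$ is a vector bundle compatible with base change. Moreover $Rp_*\gz$ is represented by a map $\partial:K^0\to K^1$ of finite free modules which vanishes at that point, so $K^1$ has rank $d$. Evaluate the cocycle on the universal section of $\cW$. Its class is represented by a polynomial map $\Phi:p_*\cW\to K^1$ of degree $\le2$, and the scheme of sections of $\cB$ is
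\begin{equation}\label{eq_quadrics}
\bigl\{(w,c)\in p_*\cW\times K^0\ \big|\ \Phi(w)=\partial c\bigr\}.
\end{equation}
The polar form of $\Phi$ on the fiber is a symmetric bilinear map
\[
\beta_P:H^0(C,\cW)\times H^0(C,\cW)\to H^1(C,\gz).
\]

\subsection{Free parabolic subgroups}
In the rest of this section, $C$ is a projective scheme of dimension $\le1$ over an algebraically closed field $k$. We call $P\in\cP(C)$ \emph{free} if $P^*T_{\cP/C}$ is globally generated and has no $H^1$. A free $P$ extends, \'etale locally on the base, in any flat family. Its deformations dominate each fiber of $\cP\to C$. The following is a variant of results of \cite{DS}.

\begin{lemma}\label{free}
There is a finite family of free sections of $\cP$ which is spanning at every point of $C$.
\end{lemma}

\begin{proof}
Assume first that $C$ is reduced, without isolated points, and let $\cF$ be a coherent sheaf. We construct $P$ with $H^1(\cF\otimes P^*T_{\cP/C})=0$. Let $K$ be the product of the function fields of $C$. The group is quasi-split over $K$ by the theorems of Tsen and Steinberg, so $\cP_K$ satisfies weak approximation. Hence it has a $K$-point which is integral at the singular points of $C$. This point extends to a section $P^0$.

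Over $K$, write $P^0=P_\lambda$, and choose $P'$ opposite to both $P_\lambda$ and $Q_\lambda$. The orbit $\tau\mapsto\lambda(\tau)P'$ extends to $\gamma:\PP^1_K\to\cP_K$ with $\gamma(0)=P^0$. The tangent weights are positive at $0$ and negative at $\infty$, so $\gamma^*T_{\cP/C}$ is ample. Thus $\gamma^*T_{\cP/C}(-\infty)$ is generated by sections $\xi_1,\dots,\xi_m$. All this spreads out over a smooth big open set $C^\circ$.

Let $\cI$ be a high power of the ideal of $C\setminus C^\circ$. For a divisor $\Delta\subset C^\circ$ of large degree on each component, take $f\in H^0(\cI(\Delta))$ with polar divisor $\Delta$. Near $C\setminus C^\circ$, the coordinates of $\gamma$ and of the $\xi_j$ are rational functions of $\tau$ over $K$, regular at $0$. So for $\cI$ small enough, $\gamma(f)$ extends to a section $P$, and the poles of the $\xi_j(f)$ are bounded independently of $f$. We obtain a generically surjective map $\cI'(\Delta)^m\to P^*T_{\cP/C}$, with $\cI'$ of finite colength and independent of $\Delta$. For $\Delta$ large, this gives the vanishing.

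In general, isolated points play no role. Let $\mathcal J$ be the nilradical and $\cL$ a very ample line bundle. Apply the above to the sum of the sheaves $\mathcal J^i/\mathcal J^{i+1}$ and of their twists by $\cL^{-1}$. Then $P$ lifts to $C$, and $H^1(\cL^{-1}\otimes P^*T_{\cP/C})=0$. The ideal of each closed point receives a generically surjective map from $\cL^{-1}$, so $P$ is free.

By Lemma \ref{lie}.(1), at any given point $(x,Q)$ of $\cQ$, finitely many free deformations $P_i$ of $P$ give vectors $v_{P_i,Q}$ spanning $\gb^+_Q$. This is an open condition on $(x,Q)$, and $\cQ$ is quasi-compact.
\end{proof}

\subsection{Good modifications}

\begin{definition}
Let $Z\subset C$ be a Cartier divisor, possibly empty. A modification $\sigma$ on $C$ is \emph{$Z$-good} if there is a family $(P_i)$ as in Lemma \ref{free}, transversal to $\sigma$, such that:

\smallskip

(G1) $H^1(\cT_{P_i}(-Z))=0$ for each $i$;

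(G2) for each $i$ and each nonzero linear form $\omega$ on $H^1(\gz_i)$, the form $\omega\circ\beta_{P_i}$ has rank $>4h^1(\gz_i)$;

(G3) the map $\bigoplus\cT_{P_i}\to\cT'$ is onto, and its kernel $\cK$ satisfies $H^1(\cK)=0$.
\end{definition}

These conditions imply that $\cT'(-Z)$, $\cT'$ and $\cT$ have no $H^1$.

\begin{lemma}\label{monotone}
(1) Being $Z$-good is an open condition in flat families.

\noindent (2) If $\sigma=\sigma_2\sigma_1$ with disjoint divisors and $\sigma_1$ is $Z$-good, then $\sigma$ is $Z$-good.
\end{lemma}

\begin{proof}
(1) The $P_i$ extend \'etale locally on the base, and we apply semicontinuity and properness. For (G2), note that on nearby fibers $H^1(\gz_i)$ is a quotient of the module $K^1$ of \S\ref{ss_leaves}.

(2) By the same openness we can move the $P_i$ so that, along the divisor of $\sigma_2$, they are opposite to the $Q_\lambda$ of a local presentation. They are then transversal to $\sigma$. The map in (G3) is onto at the new points by \eqref{eq_T}, since the family is spanning. The sheaves $\cT_{P_i}$ and $\cK$ for $\sigma$ contain those for $\sigma_1$ with finite colength. Finally, composition with $\sigma_2$ is a $\gz_i$-equivariant map of leaves, so the old $\beta_{P_i}$ is a restriction of the new one.
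\end{proof}

For a Cartier divisor $D$, let $\bQ(D)$ be the Weil restriction of $\cQ$ from $2D$ to $k$. It is a smooth irreducible variety which parametrizes modifications of $E$ along $D$.

\begin{proposition}\label{good}
Let $D_1,D_2,\dots$ be pairwise disjoint ample Cartier divisors on $C$. Given $E$ and $Z$, for all large $n$ some point of $\bQ(D_1+\dots+D_n)$ is $Z$-good.
\end{proposition}

\begin{proof}
Fix $(P_i)$ as in Lemma \ref{free}. Each of the finitely many conditions is open on the irreducible variety $\bQ$. As in the last proof, each persists when we add further modifications opposite to the $P_i$ concerned. So we may achieve the conditions one at a time. We work on a big affine open set $C^\circ$, which we shrink as needed. We write $\cI$ for a high power of the ideal of its complement. A \emph{block} is a finite sum of divisors $D_j$ contained in $C^\circ$. Blocks are chosen after $C^\circ$ and $\cI$, and are pairwise disjoint.

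\smallskip

\noindent{\it Condition (G1).} Let $P=P_i$, and write $P=P_\lambda$ on $C^\circ$. By Lemma \ref{lie}.(1), there are $u_j\in U_\lambda^-(C^\circ)$ such that the $\Ad(u_j)v_\lambda$ generate $\gb^-_P$. Modify $E$ by $u_j\lambda u_j^{-1}$ along a large block $\Delta_j$. We get a generically surjective map $\bigoplus\cI(\Delta_j)\to\cT_P$, and (G1) follows.

\smallskip

\noindent{\it Condition (G3).} Let $\cK^0$ be the kernel of $\bigoplus\gb^-_{P_i}\to\gh$. By Lemma \ref{relations}, it is generated on $C^\circ$ by finitely many tuples $(c_{ij}v_{P_i,Q_j})_i$, where $Q_j\in\cQ(C^\circ)$ is opposite to all the $P_i$. Here we use that the subgroups opposite to $P_1$ form an affine space at each generic point, so that rational points are dense among them. Modify $E$ by $Q_j$ along a large block $\Delta_j$. The map in (G3) is onto by \eqref{eq_T}. The tuples give a generically surjective map $\bigoplus\cI(\Delta_j)\to\cK$, so $H^1(\cK)=0$.

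\smallskip

\noindent{\it Condition (G2).} We may assume that we are in case (a). Let $P=P_i=P_\lambda$ on $C^\circ$. The pairing $\langle\ ,\ \rangle$ is nowhere symmetric, by Lemma \ref{lie}.(1). In characteristic $2$ it is therefore nowhere alternating. So in any characteristic there is $u=(a_0,c_0)$ such that $\delta=2c_0-\langle a_0,a_0\rangle$ generates $\gz$ on $C^\circ$. Put $\lambda'=u\lambda u^{-1}$. Modify $E$ by $\lambda$ along a block $\Delta_1$ and by $\lambda'$ along a block $\Delta_2$. For $f_j\in H^0(\cI(\Delta_j))$ we get sections $w_1=f_1v_\lambda$ and $w_2=f_2v_{\lambda'}$ of $\cW$.

On $C^\circ\setminus\Delta_2$ the leaf has the chart $\sigma\lambda(f)(a,c)$, with $f\in\cO(\Delta_1)$. On $C^\circ\setminus\Delta_1$ it has the chart $\sigma u\lambda(f)(a,c)$, with $f\in\cO(\Delta_2)$. In the second chart, $w_1$ and $w_2$ have components $(f_1,-f_1a_0)$ and $(f_2,0)$. By \eqref{eq_chart}, the polar form of the transition function takes the value $f_1f_2\delta$ on them. The transition to a fixed chart near $C\setminus C^\circ$ contributes $f_1f_2\delta'$, with $\delta'$ independent of the blocks. This is regular near $C\setminus C^\circ$ if $\cI$ is small enough. Hence, up to sign, $\beta_P(w_1,w_2)$ is the image of $f_1f_2\delta$ under the boundary map
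\[
H^0\bigl(\gz(\Delta_2)|_{\Delta_2}\bigr)\to H^1(\gz).
\]

Take for $\Delta_2$ a sum of $m$ blocks $\Delta$, each with $H^1(\gz(\Delta))=0$. For $\omega\ne0$, the resulting pairing between $H^0(\cO_{\Delta_2})$ and $H^0(\cO(\Delta_2)|_{\Delta_2})$ is an orthogonal sum of $m$ nonzero pairings. The $f_2$ fill a subspace of codimension $\le h^1(\cI)$ in the second space. If $\Delta_1$ is large, then $H^1(\cI(\Delta_1-\Delta_2))=0$, so the $f_1$ fill the first space. Thus $\omega\circ\beta_P$ has rank at least $m-h^1(\cI)$, which is as large as we wish.
\end{proof}

\section{Rational curves in the space of modifications}\label{s_curves}

Let $\mathcal C\to T$ be flat and projective with fibers of dimension $\le1$, with $T$ noetherian. Let $E,F$ be $H$-torsors on $\mathcal C$. In the scheme of sections of $\cV(E,F)$, let $Y(E,F)$ be the open set of sections which are modifications with $H^1(\cT)=0$ on the fiber. It is smooth over $T$.

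\begin{lemma}\label{quadrics}
Let $q:W\to k^d$ be a quadratic map over an algebraically closed field, with polar form $\beta$. Assume that $\omega\circ\beta$ has rank $>2d$ for every linear form $\omega\ne0$. Then $W$ is spanned by the vectors $w$ such that $q(w)=0$ and $\beta(w,\cdot)$ is onto.
\end{lemma}

\begin{proof}
Let $\ell\neq0$ be a linear form on $W$. Consider the $w$ such that $\omega\beta(w,\cdot)=c\ell$ for some $(\omega,c)\neq0$. They form a union, indexed by $\PP^d$, of sets which are empty or affine subspaces of codimension $>2d$. This union has codimension $>d$, so some $w\in q^{-1}(0)$ lies outside it. The map $q$ is smooth at $w$, and $\ell$ is nonzero on the tangent space of $q^{-1}(0)$ at $w$. Hence $\ell$ does not vanish on all the vectors in question.
\end{proof}

\begin{lemma}\label{lines}
Let $\sigma$ be a geometric point of $Y=Y(E,F)$ which is $Z$-good for some $Z$. Then the span of the free directions at $\sigma$ contains $H^0(\cT')$.
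\end{lemma}

\begin{proof}
By (G3), it suffices to treat $H^0(\cT_P)$ for $P=P_i$. Extend $P$ over an \'etale neighborhood $T'\to Y$ of $\sigma$, and form the leaf through the universal modification. By \eqref{eq_quadrics}, after shrinking $T'$, its scheme of sections is cut out in an affine space over $T'$ by $d$ equations of degree $\le2$. Take the universal modification as origin, and write these equations as $\Psi_1+\Psi_2=0$, with $\Psi_j$ homogeneous of degree $j$.

At $\sigma$, the kernel of $\Psi_1$ is $H^0(\cT_P)$, which has codimension $d$ by (G1). By (G2), Lemma \ref{quadrics} applies to $\Psi_2$ on this kernel. Let $M$ be the locus where $\{\Psi_1=\Psi_2=0\}$ is smooth over $T'$. Then the fiber of $M$ at $\sigma$ spans $H^0(\cT_P)$. For $m\in M$ the line $\tau\mapsto\tau m$ consists of sections of the leaf. So $\phi(m,\tau)=\tau m$ shows that the points of this fiber are free directions.
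\end{proof}

\begin{proposition}\label{flexible}
Let $C$ be projective of dimension $\le1$ over an algebraically closed field $k$, let $E$ be an $H$-torsor on $C$, and let $e\ge1$. There is an integer $n$ with the following property.

Let $D=D^{(1)}\sqcup D^{(2)}$ be a Cartier divisor whose connected components have length $\le e$. Assume that each one-dimensional irreducible component of $C$ contains $n$ points of $D^{(2)}$ lying on no other component. Fix $Q^{(1)}\in\bQ(D^{(1)})$. Then, for $Q^{(2)}$ in a dense open subset of $\bQ(D^{(2)})$, the modification $\sigma:E\dashrightarrow F$ defined by $(Q^{(1)},Q^{(2)})$ is a flexible point of $Y(E,F)$, in any family having $(C,H,E,F)$ as a geometric fiber.
\end{proposition}

\begin{proof}
We first make Proposition \ref{good} uniform. Let $r$ be the number of irreducible components of $C$. The pairs $(Z,Q_Z)$, with $Z$ a Cartier divisor of length $\le e$ and $Q_Z\in\bQ(Z)$, form a $k$-scheme $\mathbf M$ of finite type. Each pair gives a modified torsor $E_Z$. The ample Cartier divisors of length $\le re$ form a $k$-scheme $\mathbf D$ of finite type. Let $\mathbf B_m\subset\mathbf M\times\mathbf D^m$ be the set where $D_1,\dots,D_m$ are disjoint and $E_Z$ has no $Z$-good modification in $\bQ(\sum D_j)$. By Lemma \ref{monotone} and Chevalley's theorem, $\mathbf B_m$ is constructible and $\mathbf B_{m+1}$ projects into $\mathbf B_m$. If all the $\mathbf B_m$ were nonempty, their inverse limit would be nonempty, by compactness of the constructible topology. This would contradict Proposition \ref{good} over an algebraically closed extension of $k$. So some $\mathbf B_m$ is empty, and we put $n=m+1$.

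Let $Z$ be empty or a connected component of $D$. Factor $\sigma$ as a modification $E\dashrightarrow E_Z$ along $Z$ followed by $\sigma_Z:E_Z\dashrightarrow F$. From the connected components of $D^{(2)}\setminus Z$ we can form $m$ disjoint ample divisors of length $\le re$. By the choice of $m$ and Lemma \ref{monotone}, $\sigma_Z$ is $Z$-good for $Q^{(2)}$ in a nonempty open set. We take $Q^{(2)}$ in the intersection of these finitely many open sets.

Now place $\sigma$ in a family. The case $Z=\emptyset$ and Lemma \ref{lines} show that the span of the free directions contains $H^0(\cT')$. The sheaf $\cT/\cT'$ is the direct sum of its parts $(\cT/\cT')_Z$ at the components $Z$ of $D$. It remains to reach each of these parts.

Over an \'etale neighborhood $T'\to Y(E,F)$ of $\sigma$, the component $Z$ extends to an open and closed part of the universal divisor. So $E_Z$ is defined over $\mathcal C_{T'}$, and $\sigma_Z$ extends to a section of $Y(E_Z,F)\to T'$. Near this section, composition with $E\dashrightarrow E_Z$ defines a map $Y(E_Z,F)\to Y(E,F)$. It carries free directions at $\sigma_Z$ to free directions at $\sigma$: one restricts a smooth map $M\to Y(E_Z,F)$ to the section.

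On tangent spaces this map is induced by $\cT_{\sigma_Z}\to\cT$. Outside $Z$, the latter identifies $\cT'_{\sigma_Z}$ with $\cT'$. Near $Z$, it identifies $\cT'_{\sigma_Z}$ with $\bigoplus\pi^{-j}\gh_j$. Hence $\cT'_{\sigma_Z}$ has image $(\cT/\cT')_Z$ in $\cT/\cT'$, and $\cT'_{\sigma_Z}(-Z)$ maps to zero. As $H^1(\cT'_{\sigma_Z}(-Z))=0$, the space $H^0(\cT'_{\sigma_Z})$ maps onto $H^0((\cT/\cT')_Z)$. We conclude by applying Lemma \ref{lines} to $\sigma_Z$.
\end{proof}

\section{Proof of the main result}\label{s_proof}

\subsection{Auxiliary modifications}

\begin{lemma}\label{divisor}
Let $q:C'\to C$ be a finite morphism of projective schemes of dimension $\le1$ over a field, \'etale over a big open set $C^\circ$. Let $\cL$ be ample on $C'$. Then some positive power of $\cL$ has a section whose zero scheme is a Cartier divisor which $q$ embeds into $C^\circ$.
\end{lemma}

\begin{proof}
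We may assume that $C^\circ$ contains no closed associated point. Over an infinite field, take a general section of a very ample power. The pairs of distinct geometric points with the same image form a set of dimension $\le1$, and vanishing at such a pair imposes two conditions. So the zero scheme is unramified and universally injective over $C$.

Over a finite field, use Lemma \ref{poonen} to choose a closed point on each one-dimensional component of $C'$, lying on no other component, such that these points have distinct images in $C^\circ$ and trivial residue extensions. Some Cartier divisor supported on them has the same degree on every component as a power of $\cL$. The difference is torsion in the Picard group, since the field is finite.
\end{proof}

We return to the notation of Section \ref{s_lift}. Let $X\to S$ be projective with fibers of dimension $\le1$, with $X$ flat over $R$, and let $H$ be as above over $X$. Then $X_A$ is flat over $A$, by the fiberwise criterion. Let $k$ be an algebraic closure of $A_0$, let $C=X\times_S\Spec k$, and let $e\ge 1$ bound the multiplicities of the components of $C$. For a nonempty finite set $\Sigma$ of closed points of $S$, let $A_\Sigma$ be the semilocal ring of $S$ at $\Sigma$, and put $X_\Sigma=X\times_S\Spec A_\Sigma$.

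\begin{proposition}\label{aux}
Let $\Sigma$ be as above, let $\Theta$ be a finite set of closed points of $X$, and let $n\ge1$. There is a Cartier divisor $D\subset X_\Sigma$, finite over $A_\Sigma$ and disjoint from $\Theta$, which remains Cartier modulo $\gm$ and on each $X_s$ with $s\in\Sigma$, and which has the following properties.

\smallskip\noindent
(1) Each connected component of $D_k$ has length $\le e$ and lies on a single irreducible component of $C$. Each one-dimensional component of $C$ contains at least $n$ of them.

\smallskip\noindent
(2) Consider the $Q\in\cQ(2D)$ for which the associated modification of the trivial torsor satisfies $H^1(X_s,\cT)=0$ for all $s\in\Sigma$. Their images are Zariski dense in $\bQ(D_k)$.
\end{proposition}

\begin{proof}
Semisimple groups are semilocally isotrivial \cite[XXIV.4.1]{SGA3}. So $H$ splits over a finite \'etale cover of an open set $X^\circ\subset X_\Sigma$ which is big in each closed fiber. By Zariski's main theorem, the cover extends to a finite map $q:X'\to X_\Sigma$. Over $q^{-1}(X^\circ)$ we have the cocharacter $\mu$. Let $\cL$ be ample on $X'$. Remove from $X^\circ$ the set $\Theta$, the closed associated points of the $X_s$, and the closures of those associated points of $X_{\Sigma,0}$ whose closure is finite over $A_\Sigma$.

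Fix $s\in\Sigma$. By Lemma \ref{lie}.(2) and the density of $U^-_\mu Q_\mu$, there are sections $u_j$ of $U^-_\mu$ over a big open subset of $X'_s$ such that $\sum_j\Ad(u_j)\gb^+_{Q_\mu}=\gh$. Extend $\Ad(u_j)\gb^+_{Q_\mu}$ to a coherent sheaf $\cF_j$ on $X'_s$, small enough that the trace extends to $q_*\cF_j\to\gh$. Lemma \ref{divisor} gives divisors $\Delta_j$ of sections of powers of $\cL$, embedded by $q$, with disjoint images in a big open set over which $q$ is \'etale and all these data are defined. Let $g_s$ be the product of the sections. Raising the $g_s$ to suitable powers, we may assume that they are sections of one power $\cL^N$, with $N\ge n$ as large as we like, and that $H^1(\cF_j(\Delta_j))=0$.

For $N$ large, the $g_s$ have a common lift $g\in H^0(X',\cL^N)$. The lifts form a coset which is Zariski dense in $H^0(X'_k,\cL^N)$. By Bertini's theorem, we can choose $g$ so that its zero scheme $D'$ meets $(X'_k)_{\rm red}$ transversally, in smooth points at which $X'_k$ is Cohen--Macaulay. By properness and Nakayama's lemma, $D'$ is finite over $A_\Sigma$ and $q$ embeds it into $X^\circ$. Let $D$ be the image. The choice of $X^\circ$ and flatness over $R$ show that $D'$ is Cartier in all the required senses. Since $q$ is \'etale along $D'$, the same holds for $D$, and $2D'\cong2D$. Property (1) follows from transversality and $N\ge n$.

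Take $Q=uQ_\mu u^{-1}$, where $u\in U^-_\mu(2D')$ restricts to $u_j$ on each $2\Delta_j$, for each $s$. As $U_\mu^-$ is an affine space, such $u$ exist, and the resulting $Q$ are dense in $\bQ(D_k)$. By \eqref{eq_T}, the trace gives a map $\bigoplus q_*(\cF_j(\Delta_j))\to\cT|_{X_s}$. Indeed, \'etale locally near a point of $D$, only the sheet of $X'$ containing $D'$ contributes a pole. This map is generically surjective, which proves (2).
\end{proof}

\subsection{Torsors under the auxiliary group}

\begin{proposition}\label{Htorsors}
Let $R$ and $X$ be as in Theorem \ref{main}. Let $H$ be attached to a form over $X$ of one of the groups of \S\ref{ss_H}. Then an $H$-torsor $E$ which is trivial on $X_\kappa$ is trivial near every finite subset $\Theta$ of $X$.
\end{proposition}

\begin{proof}
{\it Step 1: reductions.} By specialization we may assume that $\Theta$ is a nonempty set of closed points, which lie in $X_\kappa$. A limit argument reduces us to the case where $R$ is the henselization of a finitely generated $\ZZ$-algebra at a prime. The pairs consisting of a quasi-compact open set and a section of $E$ over it form a functor locally of finite presentation. So, by Artin approximation \cite{Ar}, we may assume that $R$ is complete.

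By prime avoidance, there are sections $f_0,f_1$ of a power of $\cO_X(1)$ such that $f_0$ vanishes neither on $\Theta$ nor at an associated point of $X_0$, and $f_0,f_1$ have finitely many common zeros on $X_0$. The subscheme $t_0f_1=t_1f_0$ of $X\times_RS$ is flat over $R$. Its fibers over $S$ have dimension $\le1$, and it maps isomorphically to $X$ near $\Theta$. We replace $X$ by it, and are then in the setting of Proposition \ref{aux}.

\smallskip

{\it Step 2: the space $Y$.} Let $\Sigma_1$ be the image of $\Theta$ in $S$. Let $n$ be given by Proposition \ref{flexible} for the trivial torsor on $C$. Proposition \ref{aux} gives a modification $\rho^{(1)}:H\dashrightarrow F^{(1)}$ over $X_{\Sigma_1}$, along a divisor $D^{(1)}$ disjoint from $\Theta$. It spreads out over an open neighborhood $S'$ of $\Sigma_1$, with $H^1(X_s,\cT_{\rho^{(1)}})=0$ for all $s\in S'$. Put $\Sigma_2=\Sigma_1\cup(S_0\setminus S')$. A second application gives $\rho^{(2)}:H\dashrightarrow F^{(2)}$ over $X_{\Sigma_2}$, with $H^1(X_s,\cT_{\rho^{(2)}})=0$ for $s\in\Sigma_2$. We choose its divisor $D^{(2)}$ to avoid $\Theta$ and the closed points of $D^{(1)}$.

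Over $X_{\Sigma_1}$ the two divisors are disjoint, so they define a modification $\rho:H\dashrightarrow F$ which factors through each $\rho^{(j)}$. We have $H^1(X_s,\cT_\rho)=0$ for $s\in\Sigma_1$, because $\cT_\rho$ contains $\cT_{\rho^{(1)}}$ with finite colength on $X_s$.

Fix a trivialization of $E$ on $X_0$. It turns $\rho$ and the $\rho^{(j)}$, taken modulo $\gm$, into modifications $\sigma_0$ and $\sigma_0^{(j)}$ of $E$. Form $Y(E,F)$ for the curve $X_A\to\Spec A$, and let $y_0$ be the point given by $\sigma_0$. By Propositions \ref{flexible} and \ref{aux}.(2), we can choose $\rho^{(2)}$ so that $y_0$ is flexible. Let $Y$ be an affine open neighborhood of $y_0$.

\smallskip

{\it Step 3: local lifts.} Let $s\in\Sigma_1$, and let $Y_{s,n}$ be the set of sections of $\cV(E,F)$ over $X_{O_{s,n}}$ which lift $\sigma_0$. The top cohomology commutes with base change, so $H^1(X_{O_{s,0}},\cT_{\sigma_0})=0$. Hence $Y_{s,n}\to Y_{s,n-1}$ is onto, and its fibers are torsors under $H^0(X_{O_{s,0}},\cT_{\sigma_0})\otimes J_n$. Compatible systems come from sections over $X_{O_s}$ \cite[5.4.1]{EGA3}. We have thus a local condition at $s$, whose lattice is the image of $H^0(X_{O_{s,0}},\cT_{\sigma_0})$.

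For any other closed point $s$, some $\rho^{(j)}$ is defined near $X_s$ and satisfies $H^1(X_s,\cT_{\rho^{(j)}})=0$. The same argument lifts $\sigma_0^{(j)}$ to a section of $\cV(E,F^{(j)})$ over $X_{O_s}$. Over $K_s$, its divisor is disjoint from that of $F^{(j)}\dashrightarrow F$, since this holds modulo $\gm$. The composite is a lift of $y_0$ to $Y(K_s)$.

\smallskip

{\it Step 4: conclusion.} Proposition \ref{lift} provides a section of $\cV(E,F)$ over $X_A$ and, for $s\in\Sigma_1$, sections over $X_{O_s}$ which lift $\sigma_0$ and agree with it over $K_s$. The sequence of flat $A_{\Sigma_1}$-modules
\[
0\to A_{\Sigma_1}\to A\times\prod_{s\in\Sigma_1} O_s\to\prod_{s\in\Sigma_1} K_s\to0
\]
is exact, because $A_{\Sigma_1}/b\cong\prod O_s/b$ whenever $b$ is nonzero modulo $\gm$. It stays exact after tensoring with $\cO_X$. So our sections glue to a section $\sigma$, over $X_{\Sigma_1}$, of an affine $X_{\Sigma_1}$-scheme containing $\cV(E,F)$ as an open subscheme. It lands in $\cV(E,F)$, as one checks over the $O_s$. Since $\sigma$ lifts $\sigma_0$, it is an isomorphism near $\Theta$. So is $\rho$. Hence $E\cong F\cong H$ over the semilocal ring of $X$ at $\Theta$.
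\end{proof}

\subsection{End of the proof}
We use the following consequence of the proper base change theorem \cite[XII.5.5]{SGA4}, as in \cite[Th.~7.1]{GPS}.

\begin{lemma}\label{isogeny}
Let $X$ be proper over a henselian local ring, and let $\widetilde G\to G$ be a central isogeny of reductive $X$-groups with \'etale kernel $M$. Let $E$ be a $G$-torsor. Then every lift of $E_{X_\kappa}$ to a $\widetilde G$-torsor extends to a lift of $E$.
\end{lemma}

\begin{proof}
The obstruction to lifting $E$ vanishes because $H^2(X,M)=H^2(X_\kappa,M)$. The group $H^1(X,M)=H^1(X_\kappa,M)$ acts transitively on the classes of lifts over $X_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After twisting $G$ by $E'$, we may assume that $E'$ is trivial. By Lemma \ref{isogeny}, we may assume that $G$ is simply connected. Then $G$ is a product of Weil restrictions, along finite \'etale maps $X_i\to X$, of absolutely almost simple groups $G_i$ of constant type. Moreover $G$-torsors correspond to families of $G_i$-torsors \cite[XXIV.5.10 and XXIV.8]{SGA3}. Replacing $X$ by $X_i$, we may assume that $G$ is a form of one of the groups of \S\ref{ss_H}.

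In case (a), Proposition \ref{Htorsors} applied to $E\times\GG_m$ gives the result. In case (b), apply it to the $H$-torsor induced by the $(G\times G)$-torsor $E\times G$. Near the given finite set, $E\times G$ is then isomorphic to $\nu^{-1}(b)$ for a unit $b$. Now $\nu^{-1}(b)=E_b\times E_b$, where $E_b$ is the $G$-torsor of similitudes with multiplier $b$. Hence $E\cong E_b\cong G$ there.
\end{proof}

\begin{remark}
If $R$ is a DVR, then Zariski local isomorphism holds for every \emph{proper} flat $X$ with $\dim X_\kappa\le2$. Indeed, by Chow's lemma in the form of \cite[I.5.7]{RG}, the inclusion of an affine open set $U\subset X$ extends to a morphism $X'\to X$, with $X'$ projective and $U$ schematically dense in $X'$. Then $X'$ is flat, and Theorem \ref{main} applies to it.
\end{remark}

\section{Extension to reductive groups}\label{s_red}

The hypotheses below are those which \cite[Th.~7.1]{GPS} places on the group in the case of curves.

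\begin{corollary}
Let $R$ and $X$ be as in Theorem \ref{main}, with $R$ noetherian. Let $G$ be a reductive $X$-group scheme. Assume that the isogeny $G^{sc}\times\mathrm{rad}(G)\to G$ has \'etale kernel, and that $\mathrm{rad}(G)$ becomes a quasi-trivial torus over a finite \'etale cover of degree invertible in $\kappa$. Then two $G$-torsors which are isomorphic over $X_\kappa$ are Zariski locally isomorphic.
\end{corollary}

\begin{proof}
Twisting and Lemma \ref{isogeny} reduce the statement to $G^{sc}$ and $\mathrm{rad}(G)$. The first case is Theorem \ref{main}. The second is \cite[Th.~2.4]{GPS}, which holds for proper schemes of any dimension.
\end{proof}

\section{Counterexamples}\label{s_counter}

\subsection{Relative dimension three}
Let $R$ be the henselization of $\CC[t]$ at the origin. The rings $R[t^{1/n}]$ are isomorphic to $R$, and the union of their fraction fields is an algebraically closed field $\overline K\cong\CC$. By \emph{base change} we mean passage to one of these rings; it does not affect closed fibers. We write $\hyp(V)$ for the hyperbolic quadratic bundle on $V\oplus V^\vee$. The next lemma is an elementary transformation in the manner of Langton.

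\begin{lemma}\label{langton}
Let $X$ be smooth and projective over $R$. Let $q$ be a quadratic bundle on $X$, and let $I$ be a totally isotropic subbundle of its closed fiber. After base change, there is a quadratic bundle with the same generic fiber and with closed fiber $\hyp(I)\perp I^\perp/I$.
\end{lemma}

\begin{proof}
Describe $q$ by an \'etale cocycle in the orthogonal group which lies, modulo $t$, in the stabilizer of a standard isotropic subspace corresponding to $I$. Let $\chi$ be the cocharacter of weights $1,0,-1$ which defines this stabilizer. Conjugation by $\chi(t^{1/3})$ multiplies the matrix entries by powers $t^{j/3}$ with $|j|\le2$, and the entries with $j<0$ are divisible by $t$. So the new cocycle is regular, and its reduction is the block diagonal part of the old one.
\end{proof}

We use the following known results. Here $V$ is a connected smooth scheme of finite type over $\CC$ or over $R$, and $\HH(V)=H^4_{\text{\'et}}(V,\ZZ(2))$. The statements over $R$ follow from those over $\CC$ by a limit argument.

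\smallskip

(A) For a very general complex curve $\Gamma$ of genus $3$, the Ceresa cycle $[\Gamma]-(-1)_*[\Gamma]$ on its Jacobian is nonzero in $\CH^2/2^m$ for some $m$. This is established by Totaro in the proof of the main theorem of \cite{To}.

(B) There are functorial exact sequences \cite[\S1]{Ka}
\begin{gather*}
0\to\CH^2(V)\to\HH(V)\to H^3_{\rm nr}(V,\QQ/\ZZ(2))\to0,\\
H^3(V,\ZZ/2)\to\HH(V)\xrightarrow{2}\HH(V)\to H^4(V,\ZZ/2).
\end{gather*}

(C) A $\Spin_n$-torsor $q$ on $V$, with $n$ large, has a functorial characteristic class $r(q)\in\HH(V)$. It is additive for orthogonal sums. It equals $c_2(W)$ on $\hyp(W)$ when $W$ is an $\mathrm{SL}$-bundle. Its generic value is the Arason invariant $e_3(q)$. See \cite{EKLV} and \cite{Me}.

(D) For a regular integral separated noetherian $\ZZ[1/2]$-scheme, the map from the Witt group to the unramified Witt group is onto in dimension $\le4$, and bijective in dimension $\le3$ \cite{BW}.

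(E) For a field containing $\CC$, the invariant $e_j$ identifies $I^j/I^{j+1}$ with $H^j(\ZZ/2)$ for $j\le3$, and $H^3(\ZZ/2)$ is the $2$-torsion of $H^3(\QQ/\ZZ(2))$ (Merkurjev, Suslin, Rost).

\begin{proof}[Proof of Theorem \ref{sharp}.(1)]
{\it Step 1: an unramified class.} Choose a smooth projective $R$-curve of genus $3$ whose closed fiber is hyperelliptic and whose generic fiber lies over the generic point of the moduli space over $\QQ$. Let $X$ be its Jacobian, with closed fiber $X_0$. Embed the curve by means of a section through a Weierstrass point of the closed fiber. The Ceresa cycle then restricts to zero on $X_0$.

Let $\mathcal Z$ be the colimit, over all base changes, of $\ker(\CH^2(X)\to\CH^2(X_0))$. By (A), it is not $2$-divisible. After base change, pick $z$ in this kernel with $z\notin2\mathcal Z$. By (B) and proper base change, $z=2\gamma$ for some $\gamma\in\HH(X)$ whose restriction to $X_0$ is zero. The generic value $\xi$ of $\gamma$ is an unramified class in $H^3(\CC(X),\ZZ/2)$. It remains nonzero after every base change, since otherwise $\gamma$ would lie in $\mathcal Z$.

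Choose $w\in I^3(\CC(X))$ with $e_3(w)=\xi$. Its residues lie in $I^3$, since $\xi$ is unramified, and almost all of them vanish. Those at horizontal divisors vanish after base change, because $I^3=0$ for function fields of surfaces over $\overline K$. The residue along $X_0$ vanishes after adjoining $t^{1/2}$. By (D), we may assume that $w$ is the generic class of a quadratic bundle $q$ on $X$. The generic class of its closed fiber $q_0$ lies in $I^3$. Its invariant $e_3$ is the specialization of $\xi$, which is zero. As $I^4(\CC(X_0))=0$, it follows from (D) that $q_0$ is zero in the Witt group of $X_0$.

\smallskip

{\it Step 2: operations on the closed fiber.} For $w'\in\{w,0\}$, let $\cS(w')$ be the set of vector bundles $V$ on $X_0$ such that, after base change, $\hyp(V)$ is the closed fiber of a quadratic bundle with generic Witt class $w'$. This set is stable under the following operations:

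(i) adding the closed fiber of a vector bundle on $X$;

(ii) replacing a direct summand by its dual;

(iii) replacing $V$ by $V'\oplus V/V'$, for a subbundle $V'$ (Lemma \ref{langton}).

\noindent Any bundle $W$ on $X_0$ is a subbundle of some $\cO(m)^a\oplus\cO(-m)^a$; let $W'$ be the quotient. Then $\cS(w')$ is also stable under

(iv) adding $W\oplus W'$, which has trivial determinant.

The set $\cS(w)$ is nonempty. Indeed, $q_0\perp W$ is metabolic for some metabolic $W$. Since $W\perp-W\cong\hyp(W)$, the bundle $q_0\perp\hyp(W\oplus W')$ is metabolic too. Add a hyperbolic bundle to $q$ and apply Lemma \ref{langton} to obtain this closed fiber. Then apply the lemma again, to a Lagrangian.

\smallskip

{\it Step 3: removing the Chern classes.} Let $V\in\cS(w)$ be of large rank, realized by $q$. The discriminant of $q$ is trivial, since it is trivial on $X_0$. The obstruction to a spin structure lies in $H^2(X,\mu_2)$, and its Brauer class is zero because $w\in I^3$. So it is the class of a line bundle $L$. On $X_0$ it is the class of $\det V$. Thus $\det(V\oplus L_0)=N^{2}$ for a line bundle $N$. Using (i), then (iv) with $W=N$, then (ii), we may assume that $\det V$ is trivial.

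By Lemma \ref{isogeny}, the spin structure of $\hyp(V)$ extends to $q$. By (B) and (C), $\gamma-r(q)$ lies in $\CH^2(X)$. Each class in $\CH^2(X)$ is $c_2$ of an element of $K_0(X)$ with trivial determinant. Each element of $K_0(X)$ is the class of a vector bundle up to trivial summands, because $\cO(-m)$ is a subbundle of a trivial bundle. So $\gamma-r(q)=c_2(W)$ for an $\mathrm{SL}$-bundle $W$ on $X$. After adding $\hyp(W)$, we have $r(q)=\gamma$. Restricting to $X_0$ gives $c_2(V)=0$.

\smallskip

{\it Step 4: conclusion.} Since $c_1(V)=c_2(V)=0$, the class $[V]-\operatorname{rk}V$ is a combination of classes of closed points of the threefold $X_0$. These lift to sections of $X$. Hence $[V\oplus\cO^a]=[\widetilde V_0]$ in $K_0(X_0)$ for some $a$ and some vector bundle $\widetilde V$ on $X$. By Heller's criterion for equality in $K_0$, there are bundles $W,V_1,V_2$ such that $V\oplus\cO^a\oplus W$ and $\widetilde V_0\oplus W$ are both extensions of $V_2$ by $V_1$. As $\widetilde V_0\in\cS(0)$, the operations (i), (iv) and (iii) show that
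\[
V_1\oplus V_2\oplus W'\in\cS(w)\cap\cS(0).
\]
This bundle has trivial determinant. After base change, we thus have two quadratic bundles with closed fiber $\hyp(V_1\oplus V_2\oplus W')$ and with generic Witt classes $w\neq0$ and $0$. By Lemma \ref{isogeny}, they lift to $\Spin_n$-torsors with isomorphic closed fibers.
\end{proof}

\subsection{The fundamental group}

\begin{proof}[Proof of Theorem \ref{sharp}.(2)]
Let $R=W(\overline{\mathbb F}_p)[\zeta_p]$. Let $\Gamma_1,\Gamma_2$ be elliptic curves over $R$ with ordinary reduction and with $j$-invariants algebraically independent over $\QQ$. Put $X=\Gamma_1\times\Gamma_2$. Choose $\chi_i\in H^1(\Gamma_i,\ZZ/p)$ nonzero on the closed fiber, hence on the geometric generic fiber. Let $a_i$ be the image of $\chi_i$ under the map $\ZZ/p\to\mu_p$ which sends $1$ to $\zeta_p$. Then $a_i$ is trivial on the closed fiber.

The standard embedding $\mu_p\times\ZZ/p\subset\mathrm{PGL}_p$ turns $(a_1,\chi_2)$ and $(1,\chi_2)$ into two torsors with isomorphic closed fibers. The second has trivial Brauer class. On the geometric generic fiber, the Brauer class of the first is the image of $\chi_1\cup\chi_2$. There the two curves are not isogenous, so the N\'eron--Severi group is generated by the two fiber classes. By the K\"unneth formula, $\chi_1\cup\chi_2$ is not the class of a divisor. Its Brauer class is therefore nonzero, and it remains nonzero over the function field.
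\end{proof}

\begin{remark}
The same device gives a second counterexample in relative dimension $3$, independent of (A)--(E). Take $p=2$, three curves $\Gamma_i$ as above, and the subgroup $\mu_2\times\mu_2\times\ZZ/2$ of the split group $G_2$. The torsors defined by $(a_1,a_2,\chi_3)$ and $(1,1,\chi_3)$ agree on the closed fiber. The corresponding octonion algebras have generic invariants $\chi_1\cup\chi_2\cup\chi_3$ and $0$. The first is nonzero, by Gabber's theorem on products of elliptic curves with algebraically independent $j$-invariants \cite[Appendix]{CT}.
\end{remark}

\end{document}
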